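\documentclass[reprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact Constraints on the Renormalization-Group Flow of the Gap Ratio in the Random-Field XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gap ratio of the Heisenberg chain with random fields has been described by a two-parameter renormalization-group flow in $\ln N$, with $N$ the Hilbert-space dimension, which merges with a one-parameter curve near the ergodic fixed point. We test this description with exact methods. If a localization transition exists, we prove that the beta function cannot stay positive and bounded away from zero along the finite-size crossover line. This excludes the proposed Berezinskii--Kosterlitz--Thouless-like flow as well as one-parameter flows in $\ln N$. We then prove that, at any fixed large disorder $W$, a chain of length $L$ has a Poisson mean gap ratio with probability at least $(1-o(1))e^{-L/W^\kappa}$, and that the averaged gap-ratio distribution lacks level repulsion at exponentially small ratios. Random-matrix statistics therefore cannot be approached with a universal power of $N$ if the transition is absent. If the edges of the field distribution are rounded, by however little, the beta function at the crossover is at most of order $L^{-1/2}$ for infinitely many $L$, with or without a transition. No hypothesis on level attraction is used.
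\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about Anderson localization~\cite{Anderson} comes from asking how a dimensionless quantity changes when the sample is enlarged~\cite{AALR}. After the prediction that localization can survive interactions~\cite{GMP,BAA}, the same question was put to disordered spin chains, with the ratio of consecutive level spacings as the scaling variable~\cite{OH,PalHuse,Luitz}. Strong finite-size drifts have prevented exact diagonalization from settling the nature, or even the existence, of the many-body localization (MBL) transition~\cite{Review}.

Mathematical work has followed a different path. Imbrie's construction of local integrals of motion~\cite{Imbrie} assumes limited level attraction. It has recently been completed and extended, under the same assumption, for chains with random fields and random couplings, and the assumption has been removed for heavy-tailed weak links~\cite{DHH,Borgnia}. For chains with random fields only, De Roeck, Giacomin, Huveneers and Pro\'sniak proved without assumptions that exponentially rare samples are localized~\cite{DGHP}. These theorems concern the locality of eigenstates. Poisson statistics of many-body levels has been proved for classical spin systems~\cite{BK,BCMN} and for the quantum sun model~\cite{Sun}. We know of no published theorem on the gap ratio of the random-field Heisenberg chain at fixed disorder and large size.

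Niedda \emph{et al.}~\cite{Niedda} reconstructed the beta function of the gap ratio in this chain from sizes $L\le20$. They found evidence against one-parameter scaling and proposed a two-parameter renormalization-group (RG) flow in $\ln N$, modeled on the Anderson problem on random regular graphs (RRG)~\cite{RRG}. Either a line of localized fixed points ends at a critical point, as in a Berezinskii--Kosterlitz--Thouless (BKT) transition, or all trajectories eventually turn back. In both scenarios the ergodic fixed point is reached along a universal curve, with volumic scaling. Related flows have since been studied in Refs.~\cite{VLC,GarciaMata}.

In this work we prove that one-parameter scaling in $\ln N$ is incompatible with a transition, and that adding a second parameter does not repair it. We also prove two lower bounds on the level statistics at fixed disorder, which rule out the universal approach to random-matrix theory assumed in the scenario without a transition. The only input from the MBL literature is the theorem of Ref.~\cite{DGHP}.

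Our first argument starts from the estimate behind the Harris bound~\cite{Harris,CCFS}. Chandran, Laumann and Oganesyan~\cite{CLO} applied that estimate to the gap ratio, and Feldman, Davidson and Goldstein~\cite{FDG} derived Harris-type bounds for scaling in Fock space. Those works bound critical exponents within a scaling ansatz. Here the estimate is summed along the flow, which excludes volumic scaling for every choice of exponents. Our second argument makes quantitative a Griffiths effect~\cite{Agarwal} seen numerically by Sierant and Zakrzewski~\cite{SZ}, namely the presence of nearly Poissonian samples on the ergodic side.

The paper is organized as follows. Section~\ref{sec:model} defines the model and the observables. Section~\ref{sec:scaling} derives the bound on the beta function and applies it to the transition scenario. Section~\ref{sec:large} contains the results at large disorder, and Sec.~\ref{sec:end} discusses their scope. The appendices give the technical proofs.

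\section{Model}
\label{sec:model}

We study
\begin{equation}\label{eq:H}
H=\sum_i \mathbf S_i\cdot\mathbf S_{i+1}+W\sum_{i=1}^L x_iS^z_i
\end{equation}
for even $L$, with periodic or open boundary conditions, in the sector $S^z=0$ of dimension $N=\binom{L}{L/2}$. A fixed exchange anisotropy would only change constants. The $x_i$ are i.i.d., with one of two laws.

For the \emph{box}, which is the law used in Ref.~\cite{Niedda}, $x_i$ is uniform on $[-1,1]$. For a \emph{rounded box}, $x_i=x_i^0+\eta_i$, where $x_i^0$ is uniform on $[-1,1]$ and $\eta_i$ is independent, with a smooth density supported in $[-1,1]$. This density may be arbitrarily narrow.

Let $r_n\in[0,1]$ be the ratio of the smaller to the larger of the two gaps next to the $n$th level. Let $\bar r$ be its average, in one sample, over a window $\alpha_1N<n<\alpha_2N$, with fixed $0<\alpha_1<\alpha_2<1$. We define
\begin{equation}
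\phi_{\rm s}=\frac{\bar r-r_{\rm P}}{r_{\rm WD}-r_{\rm P}},\qquad \phi(L,W)=\E\,\phi_{\rm s},
\end{equation}
where $r_{\rm P}=2\ln2-1$ is the Poisson value and $r_{\rm WD}\simeq0.5307$ is the value in the Gaussian orthogonal ensemble (GOE). The variable $\phi_{\rm s}$ lies in an interval of length $\Omega=1/(r_{\rm WD}-r_{\rm P})$. We also write $F(s)$ for the disorder-averaged fraction of ratios in the window with $r_n\le s$.

Since $\ln N\simeq L\ln2$ and $L$ is even, the beta function $d\ln\phi/d\ln N$ is represented by
\begin{equation}\label{eq:beta}
\beta(L,W)=\frac{\phi(L+2,W)-\phi(L,W)}{2\ln 2\;\phi(L,W)} .
\end{equation}
A difference of logarithms would give a smaller number, so our upper bounds apply to it as well. The letters $C,c$ denote positive constants independent of $L$ and $W$. They may depend on the window and on the law of $x_i$.

\section{Scaling theory of the crossover}
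\label{sec:scaling}

\subsection{Flows in the Hilbert-space volume}

In Ref.~\cite{Niedda} the variable $\ln\phi$ moves like a Newtonian particle while $\phi$ is small, with $\ln N$ as time and with an energy set by $W$. A non-confining potential gives a transition and a confining one does not. Every trajectory that escapes joins a curve $\beta=\beta_0(\phi)>0$, on which
\begin{equation}\label{eq:volumic}
\phi=f\big(N/N_0(W)\big)
\end{equation}
with an increasing function $f$. The scale $N_0(W)$ is calibrated there at $\phi=0.95$.

We need only one consequence of this picture. We call the crossover \emph{volumic at level} $\phi_*\in(0,1)$ if there is $\beta_*>0$ such that, for large $L$,
\begin{equation}\label{eq:V}
\phi(L,W)=\phi_*\quad\Longrightarrow\quad\beta(L,W)\ge\beta_* .
\end{equation}
Equation~\eqref{eq:volumic} implies this property whatever the potential, the dependence of the energy on $W$, or the divergence of $N_0$. The property also holds for a one-parameter flow in $\ln N$ with an unstable zero at $\phi_c<\phi_*$. More generally, it holds for any flow whose late trajectories cross $\phi_*$ upward at a speed bounded below.

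\subsection{A bound on the beta function}

The disorder average cannot vary arbitrarily fast with $W$:
\begin{equation}\label{eq:lip}
|\phi(L,W')-\phi(L,W)|\le\Gamma_L\,|\ln(W'/W)|,
\end{equation}
where
\begin{equation}
\Gamma_L=\begin{cases}\Omega L&\text{box},\\ \tfrac12\Omega\sqrt{\mathcal IL}&\text{rounded box}.\end{cases}
\end{equation}
For the box and $W<W'$, the two laws of the fields are at total variation distance $1-(W/W')^L\le L\ln(W'/W)$, which gives Eq.~\eqref{eq:lip}.

For a rounded box with density $\mu$ we follow Refs.~\cite{CCFS,CLO}. The derivative $\partial\phi/\partial\ln W$ is the covariance of $\phi_{\rm s}$ with $-\sum_i[1+x_i\mu'(x_i)/\mu(x_i)]$. This sum has variance $\mathcal IL$, where $\mathcal I=\int(\mu+x\mu')^2/\mu$. The integral is finite because $\mu$ has compact support and $\mu'^2\le2\|\mu''\|_\infty\mu$. The Cauchy--Schwarz inequality gives Eq.~\eqref{eq:lip}.

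\begin{theorem}\label{th:1}
Suppose that $W_1<W_2$ and $0<\phi_*<1$ satisfy $\phi(L,W_1)\ge\phi_*>\phi(L,W_2)$ for all large $L$. Let $W_L$ be the largest $W\in[W_1,W_2]$ with $\phi(L,W)=\phi_*$, and put $\beta_L=\beta(L,W_L)$. Then
\begin{align}
\liminf_{L\to\infty}\ \beta_L\ln L&\le0&&\text{(box)},\\
\liminf_{L\to\infty}\ \beta_L\sqrt L\,\ln L&\le0&&\text{(rounded box)}.
\end{align}
In particular, the crossover is not volumic at level $\phi_*$.
\end{theorem}

\begin{proof}
The number $W_L$ exists by continuity. Suppose that $\beta_L>0$, and put
\[
d_L=\phi(L+2,W_L)-\phi_*=2\ln2\,\phi_*\beta_L .
\]
By Eq.~\eqref{eq:lip}, $\phi(L+2,W)\ge\phi_*$ throughout $W_L\le W\le W_Le^{d_L/\Gamma_{L+2}}$. This interval cannot contain $W_2$, so the last crossing at size $L+2$ is no smaller than its right endpoint:
\begin{equation}\label{eq:drift}
\ln\frac{W_{L+2}}{W_L}\ge2\ln2\;\phi_*\,\frac{\beta_L}{\Gamma_{L+2}} .
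\end{equation}
If the lower limit in the statement were positive, the right side would be at least $c/(L\ln L)$ for all large $L$. The sum over even $L$ would diverge, contradicting $W_L\le W_2$.
\end{proof}

Only the boundedness of $\phi_{\rm s}$ was used. The theorem therefore holds for any window, including a fixed number of levels at the center of the spectrum.

\subsection{Two possible scenarios for MBL}

If the chain has an ergodic and a localized phase, the hypothesis of Theorem~\ref{th:1} holds at every level $\phi_*$. The transition scenario of Ref.~\cite{Niedda} is then impossible at large sizes, for every potential. The reason is visible in Eq.~\eqref{eq:drift}. A positive beta function pushes the crossover line to larger disorder at a minimum rate, and that rate is too high for the line to converge.

There remains the scenario in which $W_L\to\infty$ and every trajectory ends on the same curve $\beta_0$. With the simple zero of $\beta_0$ at $\phi=1$ used in Ref.~\cite{Niedda}, deviations from random-matrix theory decay as $(N/N_0)^{-a}$, with an exponent $a>0$ independent of $W$. To test this we need information on the spectrum itself.

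\section{Exact results at large disorder}
\label{sec:large}

\subsection{The ergodic fixed point}

\begin{theorem}\label{th:2}
There are constants $\kappa,W_0,L_0,C>0$ such that the following holds for the box and for any rounded box. Let $W\ge W_0$, let $L\ge L_0$, and put $p=\exp(-W^{-\kappa}L)$. Then
\begin{equation}\label{eq:2a}
\Prob\big(|\phi_{\rm s}|\le L^{-1/40}\big)\ge\big(1-CL^{-1/20}\big)\,p,
\end{equation}
and
\begin{equation}\label{eq:2b}
F(s)\ge\frac{p\,s}{CL^3}\qquad\text{for }\ 2^{-L/300}\le s\le1 .
\end{equation}
\end{theorem}

We take $W_0^{-\kappa}\le10^{-4}$ throughout. Equation~\eqref{eq:2a} shows that, at any $W\ge W_0$ where $\phi\to1$, the sample-to-sample variance of $\phi_{\rm s}$ is eventually at least $p/2$. Equation~\eqref{eq:2b} shows that the rare samples are also visible in a plain disorder average. Level repulsion in the GOE gives $F_{\rm GOE}(s)=O(s^2)$~\cite{Atas}, and this is the only property of the GOE that we need.

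\begin{corollary}\label{cor:1}
Let $F_*$ be any distribution function with $F_*(s)\le C_*s^2$. For $W\ge W_0$ and large $L$,
\begin{equation}
\sup_s|F(s)-F_*(s)|\ge cL^{-6}\exp(-2W^{-\kappa}L).
\end{equation}
\end{corollary}

\begin{proof}
Use Eq.~\eqref{eq:2b} at $s=p/(2CC_*L^3)$, which lies in the allowed range for large $L$. At this point $F-F_*\ge p^2/(4C^2C_*L^6)$.
\end{proof}

If the averaged distribution approaches the GOE as $N^{-a(W)}$, we conclude that
\begin{equation}\label{eq:exponent}
a(W)\le\frac{2}{\ln2}\,W^{-\kappa}.
\end{equation}
An ergodic phase extending to arbitrarily large $W$ thus has no positive $W$-independent exponent.

For a rounded box, Theorem~\ref{th:2} also removes the need to assume a transition in Theorem~\ref{th:1}.

\begin{corollary}\label{cor:2}
For a rounded box, suppose only that $\phi(L,W_1)\ge\phi_*$ for some $W_1$, some $\phi_*\in(0,1)$ and all large $L$. Then, for large $L$, there is a largest $W_L\ge W_1$ with $\phi(L,W_L)=\phi_*$, and
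\begin{equation}
\liminf_{L\to\infty}\ \sqrt L\;\beta(L,W_L)<\infty .
\end{equation}
\end{corollary}

\begin{proof}
Since $\phi_{\rm s}$ is bounded, Eq.~\eqref{eq:2a} gives $|\phi|\le C(L^{-1/40}+LW^{-\kappa})$. Hence $W_L$ exists and is at most $(C'L)^{1/\kappa}$ for a constant $C'$. Equation~\eqref{eq:drift} holds as before. If $\beta(L,W_L)\ge B/\sqrt L$ for all large $L$, summing it gives $\ln W_L\ge cB\ln L-O(1)$. Therefore $B\le1/(c\kappa)$.
\end{proof}

\subsection{Localized samples and free motion of levels}

We now prove Theorem~\ref{th:2}. The idea is to perturb a localized sample by an amount much larger than the level spacing, but still exponentially small. The disorder distribution hardly notices the change, while each level moves along a straight line past many others. The view of levels as a moving gas goes back to Pechukas and Yukawa~\cite{Pechukas,Yukawa}, and the approach of a free gas to a Poisson process is classical~\cite{Stone}. The difficulty here is that $N$ levels are driven by only $L$ random numbers.

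Let $Z_i=2S^z_i$. From now on we measure energies in units of $W/2$, so that
\begin{equation}
H(x)=\sum_ix_iZ_i+\frac2W\sum_i\mathbf S_i\cdot\mathbf S_{i+1},
\end{equation}
and $\|H(x)\|\le3L$ on the support of the disorder. We order the sites as $1,L,2,L-1,\dots$, so that every bond, including the periodic one, joins sites at distance at most two. Intervals refer to this order, and $J^{(m)}$ is the interval $J$ enlarged by $m$ sites on each side. Fix $q=2^{-30000}$; no constant is optimized.

\begin{proposition}\label{pr:1}
Let $G$ be the set of $x$ in the support of the disorder for which a unitary $U$ on the full spin space exists with these properties:
\begin{enumerate}
\item[(L1)] $D=U^\dagger H(x)U$ and $U^\dagger S^zU$ are diagonal in the $Z$ basis.
\item[(L2)] If $O$ is supported on an interval $J$ and $m\ge1$, then $UOU^\dagger$ and $U^\dagger OU$ are within $q^m\|O\|$ of operators supported on $J^{(m)}$.
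\item[(L3)] $\|U^\dagger Z_iU-Z_i\|\le1/10$ for every $i$.
\end{enumerate}
For suitable $\kappa$ and $W_0$, one has $\Prob(G)\ge p$ whenever $W\ge W_0$.
\end{proposition}

This follows from Ref.~\cite{DGHP}, as shown in Appendix~\ref{app:A}. Next, set
\begin{equation}
\varepsilon=2^{-0.99L},\qquad\rho=2^{-0.98L},\qquad K=2^{0.976L}.
\end{equation}
We label the $N$ states of the sector by $a$, and write $|\cdot|$ for the Euclidean norm.

\begin{proposition}\label{pr:2}
For large $L$ there is $G'\subset G$ with $\Prob(G')\ge(1-1/L)p$ such that, for each $x\in G'$, there are numbers $y_a$ and vectors $v_a\in[-1,1]^L$ with these properties:
\begin{enumerate}
\item[(F1)] $|y_a|\le3L/\varepsilon$, and no interval of length $L^2$ contains more than $K$ of the $y_a$.
\item[(F2)] There are distinct $\sigma_a\in\{\pm1\}^L$ with $\|v_a-\sigma_a\|_\infty\le1/10$.
\item[(F3)] For $|\xi|\le L$, the ordered eigenvalues of $H(x+\varepsilon\xi)/\varepsilon$ in the sector differ by at most $\rho$ from the ordered numbers
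\begin{equation}
Y_a=y_a+v_a\cdot\xi .
\end{equation}
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:B}.

\subsection{Gap ratios of freely moving levels}

Let $\xi$ be a standard Gaussian vector in $\mathbb R^L$. Denote by $d_a^-$ and $d_a^+$ the gaps to the left and right of $Y_a$, and put $u_a=d_a^-/(d_a^-+d_a^+)$. The gap ratio of $a$ equals $r_{\rm P}+f(u_a)$, where from now on
\begin{equation}
f(u)=\frac{\min(u,1-u)}{\max(u,1-u)}-r_{\rm P}.
\end{equation}
We set $f(u_a)=0$ for the lowest and highest level. The function $f$ is Lipschitz and $\int_0^1f=0$.

It is therefore enough to show that a level is uniformly distributed between its two neighbors. We do so by Gaussian integration by parts~\cite{Stein}, along a direction in $\xi$ that displaces one level and leaves its neighbors almost fixed relative to each other.

\begin{proposition}\label{pr:3}
Assume (F1) and (F2), let $L$ be large, and let $A$ be a fixed set of at least $cN$ labels.

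(i) The expected number of labels with an adjacent gap below $1/K$ is at most $CNL^{-1/10}$, and
\begin{equation}\label{eq:second}
\E_\xi\Big(\sum_{a\in A}f(u_a)\Big)^2\le CN^2L^{-1/10}.
\end{equation}

(ii) Let $2^{-L/300}\le s\le1$. Count the labels $a\in A$ for which $d_a^+\le s\tau$ and $d_a^-\ge2\tau$ for some $\tau\ge1/(LK)$. The expectation of this count, restricted to the event $|\xi|\le L$, is at least $sN/(CL^3)$.
\end{proposition}

The proof is in Appendix~\ref{app:C}. It requires no knowledge of the initial positions $y_a$ beyond (F1).

\begin{proof}[Proof of Theorem~\ref{th:2}]
Fix $x\in G'$. The event $|\xi|>L$ has probability at most $e^{-L^2/5}$. Outside it, $|v_a\cdot\xi|\le L^{3/2}$, so by (F1) the rank of $Y_a$ differs from that of $y_a$ by at most $K$. Let $A$ consist of the labels whose initial rank lies more than $K+1$ inside the window. These labels remain in the window and account for all but $O(K)$ of its levels.

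By (F3), a ratio formed from two gaps of size at least $1/K$ differs from the true one by $O(\rho K)$, and $\rho K=2^{-0.004L}$. Proposition~\ref{pr:3}(i) and Markov's inequality then give
\begin{equation}
\Prob_\xi\big(|\phi_{\rm s}(x+\varepsilon\xi)|>L^{-1/40}\big)\le CL^{-1/20}.
\end{equation}

For a label counted in Proposition~\ref{pr:3}(ii), one has $\rho\le s\tau/4$ when $L$ is large. Its true right gap is at most $3s\tau/2$ and its true left gap is at least $3\tau/2$. The expected fraction of ratios at most $s$ in the sample $x+\varepsilon\xi$ is thus at least $s/(CL^3)$.

Finally, draw $x$ from the disorder distribution, independently of $\xi$. Translating one field by $t$ changes its law by at most $|t|/2$ in total variation. The laws of $x$ and $x+\varepsilon\xi$ therefore differ by at most $L\varepsilon$. Keeping only the contribution of $x\in G'$, we find
\begin{align*}
\Prob\big(|\phi_{\rm s}|\le L^{-1/40}\big)&\ge(1-CL^{-1/20})\,\Prob(G')-L\varepsilon,\\
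F(s)&\ge\frac{s}{CL^3}\,\Prob(G')-L\varepsilon .
\end{align*}
In both lines $L\varepsilon$ is exponentially smaller than the first term.
\end{proof}

\section{Discussion and Conclusions}
\label{sec:end}

We have examined both scenarios proposed in Ref.~\cite{Niedda}. If there is a transition, Theorem~\ref{th:1} shows that the mean gap ratio does not cross over volumically, so no flow with property~\eqref{eq:V} can describe it. If there is none, Corollary~\ref{cor:1} shows that the averaged gap-ratio distribution does not approach the GOE with a universal power of $N$. For a rounded box, Corollary~\ref{cor:2} excludes a volumic crossover of the mean in both cases, provided the chain has an ergodic regime.

The argument also separates the chain from the RRG. Both have a Hilbert space of dimension $N$, but the graph has $N$ independent random energies and the chain has only $L\sim\ln N$. On the graph, $\Gamma_L$ is replaced by a power of $N$, the sum of Eq.~\eqref{eq:drift} converges, and no contradiction arises. The two models cannot share the proposed flow at large sizes, even if it fits both over the accessible range.

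BKT physics as such is not excluded. A flow with RG time $\ln L$, as in the phenomenological theories of Refs.~\cite{GVS,Dumitrescu,MHI}, has $\beta=O(1/L)$ in the units of Eq.~\eqref{eq:beta} and satisfies our bounds. Volumic scaling within each sample is also allowed, provided the crossover length fluctuates enough between samples.

The results have three limitations. First, they do not decide whether the transition exists. Second, they are asymptotic and $W_0$ is very large, so they do not conflict with fits at $L\le20$. Third, for the sharp box without a transition, we exclude universal volumic corrections for $F$ and for the variance of $\phi_{\rm s}$, but not for the single number $\phi$. The Poissonian samples could in principle be compensated in that average by samples with $\bar r>r_{\rm WD}$.

Natural next steps are to find the true exponent $a(W)$ in Eq.~\eqref{eq:exponent}, and to determine whether the accuracy $L^{-1/40}$ in Eq.~\eqref{eq:2a} can be improved to a power of $N$.

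\appendix

\section{Quasi-local diagonalization}
\label{app:A}

We use Theorem 1 of Ref.~\cite{DGHP} in the following form. On an open chain of $M$ sites, let
\[
H'=\sum_j\theta_jZ_j+\sum_jJ_jZ_jZ_{j+1}+\sum_I(\gamma/2)^{|I|}V_I .
\]
Here the $\theta_j$ are i.i.d.\ uniform on $[0,1]$, and the $J_j$ are deterministic with $|J_j|<2$. Each $V_I$ is a deterministic Hermitian operator supported on the interval $I$, with $\|V_I\|\le1$.

There are absolute constants $\gamma_0,c_1,c_2>0$ such that, for $\gamma<\gamma_0$ and with probability at least $\exp(-\gamma^{c_2}M)$, a unitary $U$ with the following property diagonalizes $H'$ in the $Z$ basis. For every $O$ supported on an interval $J$, both $UOU^\dagger$ and $U^\dagger OU$ can be written as $\sum_{n\ge0}O_n$, with $O_n$ supported on $J^{(n)}$ and $\|O_n\|\le\gamma^{c_1n}\|O\|$.

\begin{proof}[Proof of Proposition~\ref{pr:1}]
The set $G$ is closed, by compactness of the unitary group, and hence measurable. Condition on the $\eta_i$, which are zero for the box.

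Insert an auxiliary spin before each physical spin $i$, and couple the two by a $ZZ$ term with coefficient $(\eta_i-1)/2$. Set the other $J_j$ to zero. Give the physical spin the field $\theta_i=(1+x_i^0)/2$ and the auxiliary spin an independent uniform field.

Each exchange term $\mathbf S_i\cdot\mathbf S_{i+1}/W$ now spans at most five sites and has norm $3/(4W)$. It is of the allowed form with $\gamma=2W^{-1/5}$. The auxiliary $Z$ operators are conserved. When all of them equal $+1$, the operator $H'$ reduces to $H(x)/2$ plus a constant. With $M=2L$ and $\kappa=c_2/6$, the quoted probability is at least $p$ for large $W$.

The spectrum of $H'$ is almost surely simple. Indeed, its discriminant is a polynomial in the $\theta_j$ that is nonzero at large generic fields. Hence $U$ also diagonalizes $\sum_jZ_j$ and each auxiliary $Z$.

Write $\hat Z_j=U^\dagger Z_jU=\sum_nO_{j,n}$. Since $\sum_j\hat Z_j$ is diagonal, it commutes with $Z_k$. It follows that
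\[
\|[Z_k,O_{k,0}]\|\le2\sum_{n\ge1}(2n+1)\gamma^{c_1n}=O(\gamma^{c_1}).
\]
Thus $\hat Z_k$ is within $O(\gamma^{c_1})$ of a real combination of $1$ and $Z_k$. Its eigenvalues are $\pm1$, so it is within $O(\gamma^{c_1})$ of $Z_k$ or of $-Z_k$. Multiplying $U$ on the right by single-spin flips makes every sign positive and preserves the other properties.

For an auxiliary site, $\hat Z_k$ is diagonal with entries $\pm1$ and is close to $Z_k$, so it equals $Z_k$. We may therefore restrict $U$ to the subspace in which all auxiliary spins are up. Compressing the operators $O_n$ to this subspace increases neither their norms nor their supports. Summing the tails $n>m$ gives (L2) when $\gamma^{c_1}\le q$, and (L1) and (L3) hold for small $\gamma$. Averaging over the auxiliary fields and the $\eta_i$ gives $\Prob(G)\ge p$.
\end{proof}

\section{Local resonances and free motion}
\label{app:B}

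We first need a Wegner-type estimate for a perturbation without a definite sign.

\begin{lemma}\label{le:1}
Let $\mathcal L$ and $\mathcal Z$ be Hermitian on a space of dimension $M$. Consider the real numbers $t$ for which some unit vector $T$ satisfies
\[
\|(\mathcal L+t\mathcal Z)T\|\le\delta,\qquad|\langle T,\mathcal ZT\rangle|\ge1 .
\]
They form a set of Lebesgue measure at most $4M^2\delta$.
\end{lemma}

\begin{proof}
For two such numbers and their vectors, Hermiticity gives $|t_j-t_k|\,|\langle T_j,\mathcal ZT_k\rangle|\le2\delta$. Suppose that $M+1$ of the numbers were pairwise more than $2M\delta$ apart. The matrix $\langle T_j,\mathcal ZT_k\rangle$ would be strictly diagonally dominant and would have rank $M+1$, which is impossible. The set is therefore covered by $M$ intervals of length $4M\delta$.
\end{proof}

For $x\in G$, let $E_\sigma$ be the diagonal entries of $D$, with $\sigma\in\{\pm1\}^L$.

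\begin{lemma}\label{le:2}
Let $L$ be large and $L/5000\le\ell\le L$. There is an exceptional set of probability at most $CL^24^{-\ell}$ outside which, for $x\in G$,
\[
|E_\sigma-E_{\sigma'}|>2^{-30\ell}
\]
whenever $\sigma\ne\sigma'$ differ only within an interval of $\ell$ sites.
\end{lemma}

\begin{proof}
Put $\delta=2^{-30\ell}$. Suppose that $|E_\sigma-E_{\sigma'}|\le\delta$, with the labels differing only within an interval $J$ of $\ell$ sites. Let $i$ be a site where they differ, and let $X$ flip all the differing spins.

We have $[D,X]=U^\dagger[H,UXU^\dagger]U$, where $H=H(x)$. Apply (L2) twice with $m=\ell$, recalling that $H$ has range two and norm at most $3L$. This shows that $[D,X]$ is within $18Lq^\ell$ of an operator supported on $J_1=J^{(2\ell+2)}$. The same is true of $XDX-D=X[D,X]$, whose diagonal entries are the energy changes produced by $X$. These entries therefore vary by at most $36Lq^\ell$ when spins outside $J_1$ are changed.

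Let $\Pi$ project on the labels that agree with $\sigma$ on $J_1$, and put $Q=X\Pi$. Use the normalized Hilbert--Schmidt norm $\|\cdot\|_2$. Then $Q$ is supported on $J_1$, and
\begin{gather*}
\|Q\|=1,\quad\|Q\|_2\ge2^{-(5\ell+4)/2},\quad[Z_i,Q]=\pm2Q,\\
\|[D,Q]\|_2\le(\delta+36Lq^\ell)\|Q\|_2 .
\end{gather*}
By (L3), the operator $T_0=UQU^\dagger$ satisfies $|\langle T_0,[Z_i,T_0]\rangle|\ge1.8\|T_0\|_2^2$. By (L2), it is within $q^\ell$ of an operator $T$ supported on $I=J_1^{(\ell)}$, with $|I|\le7\ell+4$. Since $Lq^\ell\ll\delta\|Q\|_2$,
\[
\|[H,T]\|_2\le2\delta\|T\|_2,\qquad|\langle T,[Z_i,T]\rangle|\ge\|T\|_2^2 .
\]

Now compress the map $[H,\cdot\,]$ to the space of operators supported on $I$, which has dimension $M\le4^{7\ell+4}$. The result is a Hermitian family $\mathcal L+x_i\mathcal Z$, where $\mathcal Z=[Z_i,\cdot\,]$ and $\mathcal L$ does not depend on $x_i$. Neither operator depends on $U$ or on the labels. The density of $x_i$ is at most $1/2$, so Lemma~\ref{le:1} bounds the probability that such a $T$ exists by $4M^2\delta\le C4^{-\ell}$. There are at most $L^2$ choices of $(J,i)$.
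\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:2}]
Remove from $G$ the exceptional sets for $\ell_1=\lfloor L/4000\rfloor$ and $\ell_2=\lfloor L/40\rfloor$, and call the rest $G'$. Since $W^{-\kappa}\le10^{-4}$, the probability removed is at most $p/L$ for large $L$.

For the labels $\sigma_a$ belonging to the sector, define
\[
y_a=E_{\sigma_a}/\varepsilon,\qquad v_{a,i}=\langle\sigma_a|U^\dagger Z_iU|\sigma_a\rangle .
\]
Property (F2) follows from (L3).

Since $\varepsilon L^2<2^{-30\ell_2}$, two labels whose $y_a$ lie in an interval of length $L^2$ cannot agree outside the first $\ell_2$ sites. Such an interval contains at most $2^{L-\ell_2}\le K$ labels. Together with $\|H(x)\|\le3L$, this proves (F1).

In the basis given by $U$, the perturbed Hamiltonian in the sector is $D+\varepsilon V$, where $V=\sum_i\xi_iU^\dagger Z_iU$ and $\|V\|\le L^{3/2}$. Write
\[
V=V_{\rm diag}+V_{\rm near}+V_{\rm far},
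\]
where $V_{\rm near}$ keeps the entries between distinct labels that differ only within an interval of $\ell_1$ sites. By (L2), each entry of $V_{\rm far}$ is at most $L^{3/2}q^{\lfloor(\ell_1-1)/2\rfloor}$. Hence $\|V_{\rm far}\|\le2^{-2L}$ and $\|V_{\rm near}\|\le3L^{3/2}$.

Define the anti-Hermitian matrix
\[
\mathcal A_{ab}=\frac{\varepsilon\,(V_{\rm near})_{ab}}{E_{\sigma_a}-E_{\sigma_b}}
\]
on the near pairs, with zero entries elsewhere. Then $[\mathcal A,D]=-\varepsilon V_{\rm near}$. Each row has at most $L2^{\ell_1}$ nonzero entries, so Lemma~\ref{le:2} gives $\|\mathcal A\|\le\varepsilon L^{5/2}2^{31\ell_1}$. Taylor's formula with integral remainder yields
\begin{multline*}
\big\|e^{\mathcal A}(D+\varepsilon V)e^{-\mathcal A}-D-\varepsilon V_{\rm diag}\big\|\\
\le\varepsilon\big(5L^{3/2}\|\mathcal A\|+2^{-2L}\big)\le\varepsilon\rho ,
\end{multline*}
because $0.99-31/4000>0.98$. The entries of $D+\varepsilon V_{\rm diag}$ are $\varepsilon Y_a$, and Weyl's inequality proves (F3).
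\end{proof}

\section{Statistics of the free levels}
\label{app:C}

\subsection{Geometry of the velocities}

By (F2), $|v_a-v_b|^2$ is at least the Hamming distance between $\sigma_a$ and $\sigma_b$. In particular $|v_a-v_b|\ge1$ for $a\ne b$, and
\begin{equation}\label{eq:pair}
\Prob_\xi(|Y_a-Y_b|\le t)\le\frac{t}{|v_a-v_b|}.
\end{equation}
The usual bound on the volume of a Hamming ball gives an absolute constant $s_0>0$ with the following property:

(G1) A ball of radius $s_0\sqrt L$ contains at most $2^{0.001L}$ velocities.

Let $\bar v\in[-1,1]^L$, and let $P$ be an orthogonal projector whose kernel has dimension at most $2L/\lambda$. The component of $v_a-\bar v$ in this kernel lies in a ball of radius $2\sqrt L$. That ball is covered by $(1+8/s_0)^{2L/\lambda}$ balls of radius $s_0\sqrt L/2$. For a sufficiently large constant $\lambda$, (G1) therefore implies:

(G2) At most $2^{0.002L}$ labels satisfy $|P(v_a-\bar v)|<s_0\sqrt L/2$.

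\subsection{Proof of Proposition~\ref{pr:3}(i)}

\emph{Bins.} Put $\Lambda=L^{3/5}$ and $B_j=\{a:j\Lambda\le y_a<(j+1)\Lambda\}$. Let $B_j^*$ be the union of $B_{j-3},\dots,B_{j+3}$, and let $n_j=|B_j^*|$. Then $n_j\le K$ and $\sum_jn_j\le7N$.

There are at most $7L2^{0.99L}$ nonempty bins, while $N\ge2^L/(L+1)$. A contribution of $2^{0.002L}$ per bin, even when multiplied by a power of $L$, is thus exponentially small compared with $N$. We call such contributions negligible. In particular, we discard the labels in bins with $n_j<L$.

Call $a$ \emph{slow} if $|v_a\cdot\xi|\le\Lambda$. This fails with probability at most $2\exp(-L^{1/5}/2)$. Each label is a neighbor of at most two others. The expected number of labels that are not slow, or that have a neighbor which is not slow, is therefore at most $6N\exp(-L^{1/5}/2)$. This remains $o(N)$ after multiplication by any power of $L$. If $a\in B_j$ and $b$ are slow and $|Y_a-Y_b|\le\Lambda$, then $b\in B_j^*$.

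Set
\[
\tau_j=L^{2/5}/n_j,\qquad t_j=L^{4/5}/n_j<1 .
\]
The slow labels of $B_j$ lie in an interval of length $3\Lambda$. At most $2+6\Lambda/t_j=2+6n_jL^{-1/5}$ of them have an adjacent gap larger than $t_j$.

By Eq.~\eqref{eq:pair} and (G1), the expected number of pairs $a\in B_j$, $b\in B_j^*$ closer than $\tau_j$ is at most
\[
|B_j|\,\tau_j\Big(\frac{n_j}{s_0\sqrt L}+2^{0.001L}\Big).
\]
This equals $O(|B_j|L^{-1/10})$ plus a negligible term.

It follows that, apart from an expected number $CNL^{-1/10}$ of labels, both gaps of each $a\in B_j$ lie in $[\tau_j,t_j]$. Since $\tau_j\ge1/K$, this proves the first assertion.

\emph{Cutoffs.} Let $\zeta$ be smooth and bounded, equal to one on $[0,2]$ and to zero on $[3,\infty)$. Put $g(u)=\int_0^uf$, so that $g(0)=g(1)=0$. For $a\in B_j$, write $d_a=d_a^-+d_a^+$ and define
\begin{align*}
\tilde f_a&=f(u_a)\,\zeta(d_a/t_j),\\
\Phi_a&=d_a\,g(u_a)\,\zeta(d_a/t_j),\\
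\hat f_a&=f(u_a)\min(1,\,d_a^-/\tau_j,\,d_a^+/\tau_j).
\end{align*}
All three are set to zero when $a$ is the lowest or highest level.

Both $\Phi_a$ and $\hat f_a$ tend to zero as $Y_a$ meets another level. They are consequently Lipschitz functions of $\xi$, also across level crossings. As functions of the two gaps, they satisfy
\begin{equation}\label{eq:cut}
\begin{gathered}
\frac{\partial\Phi_a}{\partial d_a^-}-\frac{\partial\Phi_a}{\partial d_a^+}=\tilde f_a,\qquad|\Phi_a|\le Ct_j,\\
\Big|\frac{\partial\Phi_a}{\partial d_a^\pm}\Big|\le C\,\mathbf 1_{d_a\le3t_j},\qquad
\Big|\frac{\partial\hat f_a}{\partial d_a^\pm}\Big|\le\frac C{\tau_j}.
\end{gathered}
\end{equation}

Expand the square in Eq.~\eqref{eq:second} over pairs of bins $(j,k)$. By symmetry we may arrange each pair so that $n_j\ge n_k$. For $a\in B_j$ and $a'\in B_k$, replace $f(u_a)f(u_{a'})$ by $\tilde f_a\hat f_{a'}$. These expressions agree when the gaps of both labels lie in the ranges found above. The total expected error is at most $CN^2L^{-1/10}$.

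\emph{Choice of direction.} Fix $(j,k)$. Let $\bar v_j$ and $\bar v_k$ be the mean velocities in $B_j^*$ and $B_k^*$. For every label $b$, put $z_b=v_b-\bar v_j$ and $z'_b=v_b-\bar v_k$.

The sum of the two empirical covariance matrices of the velocities has trace at most $2L$. Let $P$ project on its eigenspaces with eigenvalue at most $\lambda$. The kernel of $P$ has dimension at most $2L/\lambda$. By (G2), after dropping a negligible number of labels $a\in B_j$, we may define
\[
w=Pz_a/|Pz_a|^2,\qquad w\cdot z_a=1,\qquad|w|\le C/\sqrt L .
\]
All the products $w\cdot z_b$ and $w\cdot z'_b$ are bounded by $C$. Their mean squares over $B_j^*$ and $B_k^*$, respectively, are at most $\lambda|w|^2$. Hence
\begin{equation}\label{eq:overlap}
\sum_{b\in B_j^*}|w\cdot z_b|\le\frac{Cn_j}{\sqrt L},\qquad
\sum_{b\in B_k^*}|w\cdot z'_b|\le\frac{Cn_k}{\sqrt L}.
\end{equation}

\emph{Integration by parts.} Let $\partial=w\cdot\nabla_\xi$, and let $a^\pm$ be the neighbors of $a$. Almost everywhere,
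\[
\partial d_a^-=1-w\cdot z_{a^-},\qquad\partial d_a^+=-1+w\cdot z_{a^+}.
\]
By Eq.~\eqref{eq:cut}, $\partial\Phi_a=\tilde f_a+R_a$, with
\[
|R_a|\le C\big(|w\cdot z_{a^-}|+|w\cdot z_{a^+}|\big)\mathbf 1_{d_a\le3t_j}.
\]
Gaussian integration by parts applied to $\Phi_a\hat f_{a'}$ gives
\begin{multline}\label{eq:ibp}
\E_\xi\big[\tilde f_a\hat f_{a'}\big]=\E_\xi\big[(w\cdot\xi)\Phi_a\hat f_{a'}\big]\\
-\E_\xi\big[R_a\hat f_{a'}\big]-\E_\xi\big[\Phi_a\,\partial\hat f_{a'}\big].
\end{multline}
We sum the three terms over $a$, $a'$ and the pairs of bins.

The first term is at most $Ct_j$. Its sum over $a\in B_j$ is at most $CL^{4/5}$, which is negligible.

In the second term, configurations in which $a$ or a neighbor is not slow contribute at most $CN^2\exp(-L^{1/5}/2)$ in total. For the others, Eqs.~\eqref{eq:pair} and \eqref{eq:overlap} and (G1) give the bound
\[
C\!\!\sum_{b\in B_j^*\setminus\{a\}}\!\!\frac{t_j\,|w\cdot z_b|}{|v_a-v_b|}\le CL^{-1/5}+Ct_j2^{0.001L}.
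\]
The last contribution is negligible after summation over $a\in B_j$. The total is at most $CN^2L^{-1/5}$.

In the third term we use $t_j/\tau_k\le L^{2/5}$, which follows from $n_j\ge n_k$. Equation~\eqref{eq:cut} gives
\[
|\Phi_a\,\partial\hat f_{a'}|\le CL^{2/5}\sum_{b\in\{a'^-,\,a',\,a'^+\}}|w\cdot z'_b| .
\]
As $a'$ runs over $B_k$, each label $b$ occurs at most three times. The labels in $B_k^*$ contribute at most $Cn_kL^{-1/10}$, by Eq.~\eqref{eq:overlap}. A neighbor outside $B_k^*$ requires either a label that is not slow or a gap larger than $\Lambda$. The first case is controlled as above, and the second occurs at most eight times per bin. The total is at most $CN^2L^{-1/10}$, which proves Eq.~\eqref{eq:second}. \qed

\subsection{Proof of Proposition~\ref{pr:3}(ii)}

Divide the line into unit cells. Let $m_k$ be the number of labels of $A$ with $y_a$ in cell $k$, and keep only the cells with $m_k\ge1$. Let $\nu_k$ be the number of all labels with $y_a$ within $3L^{3/2}$ of cell $k$. Then $\nu_k\le K$ and $\sum_k\nu_k\le7L^{3/2}N$. Set $\tau=1/(L\nu_k)$.

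For distinct $a,b$ in cell $k$, the Gaussian variable $Y_b-Y_a$ has mean in $[-1,1]$ and standard deviation in $[1,2\sqrt L]$. Thus
\[
\Prob_\xi(0<Y_b-Y_a<s\tau)\ge c\,s\tau/\sqrt L .
\]

Consider a third label $e$. Three distinct vertices of a cube project to three distinct corners of a square on some pair of coordinates. By (F2), the vectors $v_b-v_a$ and $v_e-v_a$ therefore span a parallelogram of area at least one. The joint density of $Y_b-Y_a$ and $Y_e-Y_a$ is at most $1/(2\pi)$, and so
\[
\Prob_\xi\big(0<Y_b-Y_a<s\tau,\ |Y_e-Y_a|\le2\tau\big)\le s\tau^2 .
\]

When $|\xi|\le L$, only the $\nu_k$ nearby labels can come this close to $Y_a$. Their total contribution is at most $s\tau/L$, and $\Prob_\xi(|\xi|>L)$ is smaller still. Hence, with probability at least $cs\tau/\sqrt L$, we have $|\xi|\le L$, the right neighbor of $a$ is $b$, $d_a^+\le s\tau$, and $d_a^-\ge2\tau$. For fixed $a$ these events are disjoint in $b$.

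By the Cauchy--Schwarz inequality, the expected count is at least
\[
\frac{cs}{L^{3/2}}\sum_k\frac{m_k(m_k-1)}{\nu_k}
\ge\frac{cs}{L^{3/2}}\,\frac{\big[\sum_k(m_k-1)\big]^2}{\sum_k\nu_k}.
\]
The number of cells is $o(N)$ by (F1), so $\sum_k(m_k-1)\ge|A|/2$. The right side is at least $sN/(CL^3)$. \qed

\end{document}
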